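\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\bart}{\underline{t}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spec}[1]{\langle#1\rangle}
\newcommand{\Pb}{\bar{P}^{\ast}}

\title{A Difference Operator Approach to Branching Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the three branching rules of Lee, Rains and Warnaar
for Macdonald polynomials of rectangular shape. The elliptic integrals and
series of the original proof are replaced by one triangular recursion, which
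is derived and solved with two elementary rational function identities.

\medskip\noindent
\emph{Key words:} branching rules; difference operators; Koornwinder
polynomials; Macdonald polynomials

\noindent
\emph{2020 Mathematics Subject Classification:} 05E05; 33D52
\end{abstract}

\section{Branching rules}

An irreducible representation of the general linear group with rectangular
highest weight decomposes without multiplicities on restriction to the
symplectic or orthogonal group. For the universal characters of Koike and
Terada \cite{KT87} this takes the form
\[
s_{(m^r)}=\sum_{\substack{\la\subset(m^r)\\ \la'\text{ even}}}
\operatorname{sp}_{(m^r)-\la}
=\sum_{\substack{\la\subset(m^r)\\ \la\text{ even}}}
\operatorname{o}_{(m^r)-\la},
\]
see \cite{Krattenthaler98,Okada98,Proctor83}. Lee, Rains and Warnaar
\cite[Theorem~1.2]{LRW20} found $q,t$-analogues of these formulas, in which
Schur functions become Macdonald polynomials $P_\la$ and universal characters
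become lifted Koornwinder polynomials $\tilde K_\la$. With the notation of
Section~\ref{Sec_prelim} and
\[
\rho_\la(w;q,t):=\Big(\frac qt\Big)^{\abs\la/2}
\frac{C^0_\la(w;q,t)}{C^0_\la(qw/t;q,t)},
\]
their result reads as follows.

\begin{Theorem}[Lee, Rains and Warnaar]\label{Thm_main}
For all integers $m,r\geq0$,
\begin{subequations}
\begin{align}
P_{(m^r)}(q,t)&=\sum_{\substack{\la\subset(m^r)\\ \la'\textup{ even}}}
c_\la(q^{-m},t^r/T)\,
\tilde K_{(m^r)-\la}\big(q,t,T;t^{1/2},-t^{1/2},(qt)^{1/2},-(qt)^{1/2}\big),
\label{Eq_c}\\
P_{(m^r)}(q,t)&=\sum_{\substack{\la\subset(m^r)\\ \la\textup{ even}}}
d_\la(q^{-m},t^r/T)\,
\tilde K_{(m^r)-\la}\big(q,t,T;1,-1,t^{1/2},-t^{1/2}\big),\label{Eq_d}\\
P_{(m^r)}(q^2,t^2)&=\sum_{\la\subset(m^r)}e_\la(q^{-m},t^r/T)\,
\tilde K_{(m^r)-\la}\big(q^2,t^2,T^2;-1,-q,-t,-qt\big),\label{Eq_e}
\end{align}
\end{subequations}
where
\begin{align*}
c_{\nu^2}(w,z)&:=\rho_{\nu^2}(w;q,t)\,
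\frac{C^-_\nu(t;q,t^2)}{C^-_\nu(q;q,t^2)}\,
\frac{C^+_\nu(qw^2z^2/t^4;q,t^2)}{C^+_\nu(w^2z^2/t^3;q,t^2)},\\
d_{2\nu}(w,z)&:=\rho_{2\nu}(w;q,t)\,
\frac{C^-_\nu(qt;q^2,t)}{C^-_\nu(q^2;q^2,t)}\,
\frac{C^+_\nu(q^2w^2z^2/t^2;q^2,t)}{C^+_\nu(qw^2z^2/t;q^2,t)},\\
e_\la(w,z)&:=\rho_\la(w^2;q^2,t^2)\,
\frac{C^-_\la(-t;q,t)}{C^-_\la(q;q,t)}\,
\frac{C^+_\la(qw^2z^2/t^2;q,t)}{C^+_\la(-w^2z^2/t;q,t)}.
\end{align*}
\end{Theorem}

The proof in \cite{LRW20}, the only earlier one known to us, is elliptic. It
uses Rains' interpolation kernel, factorisation theorems for his dual
Littlewood and Kawanaka kernels \cite{Rains18}, and integral identities from
\cite{Rains12}. These lead to two elliptic beta integrals and two quadratic
summations, from which the theorem is extracted by taking limits.

None of that is needed here. From the literature we take only standard facts
that hold for arbitrary parameters, all stated in Sections~\ref{Sec_prelim}
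and~\ref{Sec_MK}. The proof then has three steps. In Section~\ref{Sec_trans} we
show that, apart from the factor $\rho_\la$, a branching coefficient depends on
$m,r,T$ only through $q^{-m}t^r/T$. In Section~\ref{Sec_rec} we obtain a
recursion that determines these coefficients. In Section~\ref{Sec_proof} we
substitute the claimed products into it. For \eqref{Eq_d} each side of the
recursion has a single term, for \eqref{Eq_e} it becomes a rational function
identity, and \eqref{Eq_c} is dual to \eqref{Eq_d}.

Several ideas are borrowed. Comparing two Cauchy identities, and expanding in
interpolation polynomials with $t_0^2=q$, are steps of \cite{LRW20}; the first
was used before in \cite{RW21}. Turning a difference operator into a triangular
recursion by evaluating at a spectral vector is a device of
\cite[Section~3]{Rains05}, and Littlewood-type kernels are characterised by
difference equations in \cite{Rains18}. The residue argument for
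Lemma~\ref{Lem_rat} is of a familiar kind, used for instance by Langer,
Schlosser and Warnaar \cite{LSW09} to prove Kawanaka's conjecture.

\section{Preliminaries}\label{Sec_prelim}

Theorem~\ref{Thm_main} is rational in $q^{1/2}$ and $t^{1/2}$, so we take $q$
and $t$ to be algebraically independent real numbers in $(0,1)$. Anything proved
for $(q,t)$ then also applies to $(t,q)$ and to $(q^2,t^2)$.

\subsection{Partitions}

The size, length and conjugate of a partition $\la$ are $\abs\la$, $l(\la)$ and
$\la'$, and $P_+(n)$ is the set of partitions with $l(\la)\leq n$. We write
$2\nu=(2\nu_1,2\nu_2,\dots)$ and $\nu^2=(\nu_1,\nu_1,\nu_2,\nu_2,\dots)$, and
call the partitions $2\nu$ even. If $\la\subset(m^r)$ then
$(m^r)-\la=(m-\la_r,\dots,m-\la_1)$. The spectral vector of $\la\in P_+(n)$ is
$\spec\la=(q^{\la_i}t^{n-i})_{1\leq i\leq n}$.

\subsection{Generalised shifted factorials}

Let $(a;q):=\prod_{k\geq0}(1-aq^k)$ and
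\begin{gather*}
C^0_\la(a;q,t):=\prod_{(i,j)\in\la}(1-aq^{j-1}t^{1-i}),\qquad
C^-_\la(a;q,t):=\prod_{(i,j)\in\la}(1-aq^{\la_i-j}t^{\la'_j-i}),\\
C^+_\la(a;q,t):=\prod_{(i,j)\in\la}(1-aq^{\la_i+j-1}t^{2-\la'_j-i}),\qquad
\beta_\la:=\Big(\frac qt\Big)^{\abs\la/2}\frac{C^-_\la(t;q,t)}{C^-_\la(q;q,t)}.
\end{gather*}
Several arguments before the semicolon denote a product, and omitted bases are
$q,t$. The following elementary formulas can be read off from
\cite[Section~2]{Rains05}. For $\la\in P_+(n)$ and $\xi=\spec\la$,
\begin{equation}\label{Eq_prod}
\begin{gathered}
C^0_\la(at^{n-1})=\prod_i\frac{(at^{n-i};q)}{(a\xi_i;q)},\qquad
C^-_\la(a)=\prod_i\frac{(a;q)}{(a\xi_i;q)}
\prod_{i<j}\frac{(a\xi_i/\xi_j;q)}{(a\xi_i/t\xi_j;q)},\\
C^+_\la(at^{2n-2})=\prod_i\frac{(a\xi_i;q)}{(a\xi_i^2;q)}
\prod_{i<j}\frac{(at\xi_i\xi_j;q)}{(a\xi_i\xi_j;q)},
\end{gathered}
\end{equation}
with indices running from $1$ to $n$. Under conjugation,
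\begin{equation}\label{Eq_conj}
\begin{gathered}
\rho_{\la'}(1/w;t,q)=\rho_\la(w),\qquad C^-_{\la'}(a;t,q)=C^-_\la(a),\\
\frac{C^+_{\la'}(a;t,q)}{C^+_{\la'}(b;t,q)}
=\Big(\frac ab\Big)^{\abs\la}\frac{C^+_\la(1/aqt)}{C^+_\la(1/bqt)}.
\end{gathered}
\end{equation}
Finally, $C^-_{(m^r)}(a)/C^-_{(m^r)-\la}(a)=
C^0_\la(at^{r-1})C^0_\la(aq^{m-1};1/q,1/t)/C^-_\la(a)$, and so
\begin{equation}\label{Eq_comp}
\frac{\beta_{(m^r)}}{\beta_{(m^r)-\la}}
=\frac{\rho_\la(t^r)}{\beta_\la\,\rho_\la(q^{-m})}.
\end{equation}

\section{Macdonald--Koornwinder theory}\label{Sec_MK}

Throughout, $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_m)$ and
$x^\pm=(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$. A function of $x$ is
$\mathrm{BC}_n$-symmetric if it is invariant under permutations and inversions
of the variables.

\subsection{Macdonald polynomials}

For a Laurent polynomial $f$ and an integer $N$, put
\[
L_N(f):=\frac{\int f(x)(x_1\cdots x_n)^{-N}\Delta(x)}{\int\Delta(x)},\qquad
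\Delta(x):=\prod_{i\neq j}\frac{(x_i/x_j;q)}{(tx_i/x_j;q)},
\]
where we integrate against Haar measure on a torus
$\abs{x_1}=\dots=\abs{x_n}$, whose radius is immaterial. On
$\mathrm{BC}_n$-symmetric polynomials $L_{-N}=L_N$. Orthogonality
\cite[Chapter~VI, (9.5)]{Macdonald95} gives
$L_N(P_\mu(x;q,t))=\delta_{\mu,(N^n)}$ for $N\geq0$. The dual Cauchy identity
\cite[Chapter~VI, (5.4)]{Macdonald95} is
\begin{equation}\label{Eq_Cauchy}
\prod_{i,j}(1-x_iy_j)=\sum_\mu(-1)^{\abs\mu}P_\mu(x;q,t)P_{\mu'}(y;t,q).
\end{equation}

\subsection{Interpolation polynomials}

Okounkov's interpolation polynomials $\Pb_\mu(x;s)$, $\mu\in P_+(n)$, are
$\mathrm{BC}_n$-symmetric Laurent polynomials with coefficients in
$\mathbb Q(q,t)[s^{\pm1}]$, see \cite{Okounkov98} and \cite[Section~3]{Rains05}.
The value $\Pb_\mu(s\spec\kappa;s)$ is zero unless $\mu\subset\kappa$, and for
$\kappa=\mu$ it is a nonzero multiple of $C^+_\mu(s^2t^{2n-2})$. Set
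$\psi(w):=(1-tw)/(1-w)$ and
\[
(D(s,u)f)(x):=\sum_{\sigma\in\{\pm1\}^n}
\prod_i\frac{(1-sx_i^{\sigma_i})(1-ux_i^{\sigma_i}/s)}{1-x_i^{2\sigma_i}}
\prod_{i<j}\psi(x_i^{\sigma_i}x_j^{\sigma_j})\,
f(q^{\sigma_1/2}x_1,\dots,q^{\sigma_n/2}x_n).
\]
By \cite[Corollary~3.4]{Rains05},
\begin{equation}\label{Eq_diff}
D(s,u)\Pb_\mu(x;sq^{1/2})=E_\mu(u)\Pb_\mu(x;s),\qquad
E_\mu(u):=q^{-\abs\mu/2}\prod_i(1-uq^{\mu_i}t^{n-i}).
\end{equation}

\subsection{(Lifted) Koornwinder polynomials}

The monic Koornwinder polynomials $K_\kappa(x;q,t;\bart)$ \cite{Koornwinder92}
depend symmetrically on four parameters $\bart=(t_0,t_1,t_2,t_3)$. With
$s^2=t_0t_1t_2t_3/q$, they are given by the binomial formula
\cite{Okounkov98,Rains05}
\begin{equation}\label{Eq_binom}
K_\kappa(x;q,t;\bart)=k_\kappa\sum_{\mu\subset\kappa}
h_\mu\,\Pb_\mu(s\spec\kappa;s)\,\Pb_\mu(x;t_0),
\end{equation}
where $1/h_\mu:=k_\mu\Pb_\mu(s\spec\mu;s)$ and
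\[
k_\kappa:=\frac{C^0_\kappa(t^n,t_0t_1t^{n-1},t_0t_2t^{n-1},t_0t_3t^{n-1})}
{C^-_\kappa(t)\,C^+_\kappa(s^2t^{2n-2})}\prod_i(t_0t^{n-i})^{-\kappa_i}.
\]
They satisfy Mimachi's identity \cite[Theorem~2.1]{Mimachi01}
\begin{equation}\label{Eq_Mimachi}
\prod_{i,j}(x_i+x_i^{-1}-y_j-y_j^{-1})=\sum_{\nu\subset(m^n)}(-1)^{\abs\nu}
K_{(m^n)-\nu}(x;q,t;\bart)K_{\nu'}(y;t,q;\bart).
\end{equation}

The remaining facts are from \cite[Section~7]{Rains05}. The symmetric function
$\tilde K_\mu(q,t,T;\bart)$ equals $P_\mu(q,t)$ plus terms of lower degree. Its
coefficients are rational in $T$ and $\bart$, and the $t_i$ may be given any
nonzero values while $T$ is indeterminate. For generic $\bart$, the
specialisation $\tilde K_\mu(x^\pm;q,t,t^n;\bart)$ is $K_\mu(x;q,t;\bart)$ if
$l(\mu)\leq n$, and zero otherwise. Let $\tilde\omega$ be the automorphism that
multiplies the $k$th power sum by
$(-1)^{k-1}(q^{k/2}-q^{-k/2})/(t^{k/2}-t^{-k/2})$, and let $\bart^\vee$ have
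entries $-(qt)^{1/2}/t_i$. Then
\begin{equation}\label{Eq_omega}
\tilde\omega P_\mu(q,t)=\beta_\mu^{-1}P_{\mu'}(t,q),\qquad
\tilde\omega\tilde K_\mu(q,t,T;\bart)
=\beta_\mu^{-1}\tilde K_{\mu'}(t,q,1/T;\bart^\vee).
\end{equation}

\section{Transition coefficients}\label{Sec_trans}

\begin{Proposition}\label{Prop_B}
Let $\bart$ be generic. There are rational functions $B_\la(Z;q,t;\bart)$, with
$B_0=1$, such that for all $m,r\geq0$,
\begin{equation}\label{Eq_B}
P_{(m^r)}(q,t)=\sum_{\la\subset(m^r)}\rho_\la(q^{-m})\,
B_\la(q^{-m}t^r/T;q,t;\bart)\,\tilde K_{(m^r)-\la}(q,t,T;\bart).
\end{equation}
They satisfy
\begin{equation}\label{Eq_Bdual}
B_\la(Z;q,t;\bart)=\beta_\la B_{\la'}(1/Z;t,q;\bart^\vee),
\end{equation}
and, for $\kappa\in P_+(n)$ and $N\geq0$,
\begin{equation}\label{Eq_LK}
L_N\big(K_\kappa(x;q,t;\bart)\big)=
\begin{cases}
(-1)^{\abs\la}\beta_\la^{-1}\rho_\la(t^n)B_\la(q^Nt^n;q,t;\bart^\vee)
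&\text{if $\kappa=\la+(N^n)$, $\la\in P_+(n)$},\\
0&\text{if $\kappa_n<N$}.
\end{cases}
\end{equation}
\end{Proposition}

\begin{proof}
We may assume $m,r\geq1$. Let $n=r+N$, and write $L'_N$ for the functional $L_N$
in the variables $y$ with $q$ and $t$ interchanged. The product in
\eqref{Eq_Cauchy}, with $x^\pm$ in place of $x$, is $(-1)^{mn}(y_1\cdots y_m)^n$
times the product in \eqref{Eq_Mimachi}. Applying $L'_r$ to the two expansions
gives
\begin{equation}\label{Eq_finite}
P_{(m^r)}(x^\pm;q,t)=\sum_{\nu\subset(m^n)}(-1)^{\abs\nu-mN}
L'_N\big(K_{\nu'}(y;t,q;\bart)\big)K_{(m^n)-\nu}(x;q,t;\bart).
\end{equation}
As this holds for all $n\geq r$, only $\tilde K_\mu$ with $\mu_1\leq m$ occur in
the expansion of $P_{(m^r)}$. By \eqref{Eq_omega} they also have
$l(\mu)\leq r$. Hence \eqref{Eq_B} holds with rational functions
$B^{m,r}_\la$ that might depend on $m$ and $r$, and $B^{m,r}_0=1$.

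Compare this expansion at $T=t^n$ with \eqref{Eq_finite}. We find that
$L'_N(K_{\nu'})=0$ if $\nu'_m<N$, and that
\begin{equation}\label{Eq_LKprime}
L'_N\big(K_{\la'+(N^m)}(y;t,q;\bart)\big)
=(-1)^{\abs\la}\rho_\la(q^{-m})B^{m,r}_\la(q^{-m}t^{-N};q,t;\bart)
\end{equation}
for all $N\geq0$. The left side does not involve $r$, so $B^{m,r}_\la$ is
independent of its second superscript. Applying $\tilde\omega$ to \eqref{Eq_B}
and using \eqref{Eq_conj} and \eqref{Eq_comp} gives
\[
B^{m,r}_\la(Z;q,t;\bart)=\beta_\la B^{r,m}_{\la'}(1/Z;t,q;\bart^\vee).
\]
Thus $B^{m,r}_\la$ is independent of $m$ as well, which proves \eqref{Eq_B} and
\eqref{Eq_Bdual}. For \eqref{Eq_LK}, replace $(m,\la,q,t)$ by $(n,\la',t,q)$ in
\eqref{Eq_LKprime} and in the vanishing statement before it, and use
\eqref{Eq_conj} and \eqref{Eq_Bdual}.
\end{proof}

Equations \eqref{Eq_B} and \eqref{Eq_Bdual} persist for all nonzero $t_i$. If the
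$K_\kappa$ are regular at the chosen $\bart$, so does the vanishing in
\eqref{Eq_LK}. The other case of \eqref{Eq_LK} then persists for all large $N$
when $\la$ and $n$ are fixed, since only finitely many values of $Z$ have to be
avoided.

\section{A recursion for the transition coefficients}\label{Sec_rec}

\subsection{Two rational function identities}

The first identity below produces the recursion, and the second solves it in
the case of \eqref{Eq_e}. Given a number $Q$ and functions $\pi_\sigma$,
$g_\sigma$, $\chi_{\sigma,\tau}$ indexed by signs, put
\[
R_n(\pi):=\sum_{\sigma\in\{\pm1\}^n}
\prod_i\frac{\pi_{\sigma_i}(x_i)}{g_{\sigma_i}(x_i)}
\prod_{i<j}\chi_{\sigma_i,\sigma_j}(x_i,x_j),\qquad
\pi^*_\sigma(x):=\pi_\sigma(Q^\sigma/x).
\]

\begin{Lemma}\label{Lem_rat}
For arbitrary constants $a,b,c$ we have $R_n(\pi)=R_n(\pi^*)$ in each of the
following cases.
\begin{itemize}
\item[\textup{(i)}] $Q=q$, $\pi_+(x)=a-x$, $\pi_-(x)=b-qx$,
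$g_\sigma(x)=x^{-\sigma}-x^\sigma/q$, and
\[
\chi_{\sigma,\sigma}(x,y)=\psi(x^\sigma y^\sigma/q),\qquad
\chi_{\sigma,-\sigma}(x,y)=\psi(x^{-\sigma}y^\sigma).
\]
\item[\textup{(ii)}] $Q=-1/q$, $\pi_\sigma(x)=ax^\sigma+b+cx^{-\sigma}$,
$g_\sigma(x)=(x^{-\sigma}-x^\sigma)(x^{-\sigma}+qx^\sigma)$, and
\[
\chi_{\sigma,\tau}(x,y)=\phi(x^\sigma y^\tau),\qquad
\phi(w):=\frac{(1-tw)(1+qw/t)}{(1-w)(1+qw)}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
We use induction on $n$, starting from $R_0=1$. In both cases
$\chi_{\sigma,\tau}(x,y)=\chi_{\tau,\sigma}(y,x)$ and
\begin{equation}\label{Eq_flip}
\chi_{\sigma,\tau}(Q^\sigma/x,y)=\chi_{\sigma,-\tau}(x,y);
\end{equation}
in (ii) this says that $\phi(Q/w)=\phi(w)$. Both sums are symmetric in the $x_i$,
and in (ii) they are $\mathrm{BC}_n$-symmetric.

Regard the sums as functions of $x_1$, the other variables being generic. Their
poles in $\mathbb C^*$ are at most simple. A function invariant under a
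reflection cannot have a simple pole along its mirror, so there is no pole at
$x_1=x_j$, nor, in (ii), at $x_1=1/x_j$ or $x_1=\pm1$. Up to symmetry, two kinds
of pole remain.

At $x_1^2=Q^\sigma$ only terms with $\sigma_1=\sigma$ contribute, and by
\eqref{Eq_flip} the factor $\chi_{\sigma,\sigma_k}(x_1,x_k)$ is independent of
$\sigma_k$. The residue of $R_n(\pi)$ is therefore $\pi_\sigma(x_1)R_{n-1}(\pi)$
times a factor independent of $\pi$. At $x_1x_2=Q^\sigma$ only terms with
$\sigma_1=\sigma_2=\sigma$ contribute, and now
$\chi_{\sigma,\sigma_k}(x_1,x_k)\chi_{\sigma,\sigma_k}(x_2,x_k)$ is independent
of $\sigma_k$. The residue is $\pi_\sigma(x_1)\pi_\sigma(x_2)R_{n-2}(\pi)$ times
a factor independent of $\pi$. By the definition of $\pi^*$ and induction,
neither residue changes when $\pi$ is replaced by $\pi^*$.

So $R_n(\pi)-R_n(\pi^*)$ is a Laurent polynomial in $x_1$, and it suffices to
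show that it tends to zero at $0$ and $\infty$. In (ii) every term does. In (i)
the limits of $\chi_{\sigma,\tau}(x_1,y)$ are finite and independent of
$\sigma$, while each limit of $\pi_\sigma/g_\sigma$ or $\pi^*_\sigma/g_\sigma$
is $0$, $\sigma q$ or $-\sigma q$. The terms with $\sigma_1=1$ and $\sigma_1=-1$
thus cancel in the limit.
\end{proof}

\subsection{The recursion}

\begin{Proposition}\label{Prop_L}
For $\mu\in P_+(n)$ and $N\geq0$,
\[
E_\mu(q^{-N})\,L_N\big(\Pb_\mu(x;q^{1/2})\big)
=(-q^{-N-1/2})^nE_\mu(q^{N+1})\,L_{N+1}\big(\Pb_\mu(x;q^{1/2})\big).
\]
\end{Proposition}

\begin{proof}
Let $f=\Pb_\mu(x;q)$. By \eqref{Eq_diff} we must show that
\begin{equation}\label{Eq_LD}
L_N\big(D(q^{1/2},q^{-N})f\big)
=(-q^{-N-1/2})^nL_{N+1}\big(D(q^{1/2},q^{N+1})f\big).
\end{equation}
Compute $L_N(D(q^{1/2},u)f)$ term by term on a small torus, far from the poles
at $x_i^2=1$ and $x_ix_j=1$. In the term $\sigma$, substitute
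$x_i\mapsto q^{-\sigma_i/2}x_i$. If $\sigma_i=1$, $\sigma_j=-1$ and $w=x_i/x_j$,
then $\psi(w)$ combines with a factor of $\Delta$ to give
\[
\psi(w)\frac{(w,1/w;q)}{(tw,t/w;q)}=\frac{(qw,1/w;q)}{(qtw,t/w;q)}.
\]
This is holomorphic for $t<\abs w<1/qt$, so the contour can be moved back.
Moreover, replacing $w$ by $w/q$ in it has the same effect as replacing
$\psi(w)$ by $\psi(1/w)$. The integrand therefore becomes
\[
f(x)\Delta(x)\sum_\sigma\prod_i
q^{N\sigma_i/2}x_i^{-N}
\frac{(1-x_i^{\sigma_i})(1-ux_i^{\sigma_i}/q)}{1-x_i^{2\sigma_i}/q}
\prod_{i<j}\chi_{\sigma_i,\sigma_j}(x_i,x_j),
\]
with $\chi$ as in Lemma~\ref{Lem_rat}(i). Take $a=q^{N+1}$ and $b=q^{-N}$ in
that lemma. On the left of \eqref{Eq_LD} the $i$th factor of the first product is
\[
q^{-N/2-1}x_i^{-N-1}(1-x_i)\,\pi_{\sigma_i}(x_i)/g_{\sigma_i}(x_i).
\]
On the right, after multiplication by $-q^{-N-1/2}$, it is the same expression
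with $\pi^*$ in place of $\pi$. By the lemma the two integrands agree.
\end{proof}

From now on we assume that
\begin{equation}\label{Eq_assume}
t_0=q^{1/2},\qquad \abs{t_0t_1},\abs{t_0t_2},\abs{t_0t_3}<1,\qquad
s^2=t_0t_1t_2t_3/q\in\{t,qt\}.
\end{equation}
The last two conditions serve only to ensure that no denominator in
\eqref{Eq_binom} or below vanishes. For $\kappa\in P_+(n)$ put
\[
\Psi_N(\kappa):=L_N\big(K_\kappa(x;q,t;\bart)\big)/k_\kappa,\qquad
\xi:=\spec\kappa,\qquad v:=sq^{-1/2}\xi.
\]
The coefficient of the term $\sigma$ of $D(sq^{-1/2},u)$ at the point $v$ is
\[
W_\sigma(u):=\prod_ia_{\sigma_i}(\xi_i;u)
\prod_{i<j}\psi(v_i^{\sigma_i}v_j^{\sigma_j}),
\]
where, with $S:=s^2/q$,
\[
a_+(\xi;u):=\frac{(1-S\xi)(1-u\xi)}{1-S\xi^2},\qquad
a_-(\xi;u):=-\frac{(1-\xi)(u-S\xi)}{1-S\xi^2}.
\]
Write $\ep_i:=(1-\sigma_i)/2\in\{0,1\}$. Since $\psi(1/t)=a_-(1;u)=0$, we have
$W_\sigma(u)=0$ unless $\kappa-\ep$ is a partition.

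\begin{Proposition}\label{Prop_rec}
For $\kappa\in P_+(n)$ and $N\geq0$,
\begin{equation}\label{Eq_rec}
\sum_\sigma W_\sigma(q^{-N})\Psi_N(\kappa-\ep)
=(-q^{-N-1/2})^n\sum_\sigma W_\sigma(q^{N+1})\Psi_{N+1}(\kappa-\ep).
\end{equation}
\end{Proposition}

\begin{proof}
Let $H_N(x):=\sum_{\mu\subset\kappa}h_\mu
L_N\big(\Pb_\mu(\,\cdot\,;q^{1/2})\big)\Pb_\mu(x;s)$. By \eqref{Eq_binom} and the
vanishing property, $H_N(s\spec\nu)=\Psi_N(\nu)$ for all $\nu\subset\kappa$. By
\eqref{Eq_diff} and Proposition~\ref{Prop_L},
\[
D(sq^{-1/2},q^{-N})H_N=(-q^{-N-1/2})^nD(sq^{-1/2},q^{N+1})H_{N+1}.
\]
Evaluate this at $v$.
\end{proof}

We next express $\Psi_N$ through $B_\la$. The symbol $\doteq$ means equality up
to a nonzero factor independent of $\kappa$ and $N$. By \eqref{Eq_prod}, the
quotient $C^-_\la(a)/C^0_\la(at^{n-1})$ does not change when $\la$ is replaced by
$\kappa=\la+(N^n)$. When \eqref{Eq_LK} is divided by $k_\kappa$, its instance
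$a=t$ therefore cancels, and \eqref{Eq_prod} turns what is left into
\begin{multline}\label{Eq_Psi}
\Psi_N(\kappa)\doteq(-1)^{\abs\la}B_\la(q^Nt^n;q,t;\bart^\vee)
\prod_i(t_0t^{n-i})^{\kappa_i}
\frac{(s^2\xi_i,t_0t_1\xi_i,t_0t_2\xi_i,t_0t_3\xi_i;q)}{(s^2\xi_i^2;q)}\\
\times\prod_{i<j}\frac{(q\xi_i/\xi_j,s^2t\xi_i\xi_j;q)}
{(q\xi_i/t\xi_j,s^2\xi_i\xi_j;q)},
\end{multline}
valid for fixed $\la$, $n$ and all large $N$.

\begin{Corollary}\label{Cor_unique}
Let $B^\circ_\la(Z)$ be rational functions with $B^\circ_0=1$. Define
$\Psi^\circ_N(\kappa)$ by the right side of \eqref{Eq_Psi} with $B^\circ_\la$ in
place of $B_\la$, and as zero if $\kappa_n<N$. Suppose that for every
$\la\neq0$, with $n=l(\la)$, the functions $\Psi^\circ$ satisfy \eqref{Eq_rec}
at $\kappa=\la+(N^n)$ for all large $N$. Then
$B_\la(Z;q,t;\bart^\vee)=B^\circ_\la(Z)$ for all $\la$.
\end{Corollary}

\begin{proof}
In \eqref{Eq_rec} the value $B_\la(q^Nt^n)$ occurs only in the term $\ep=0$ on
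the left. Its coefficient is nonzero, because
$q^{-N}\xi_i=q^{\la_i}t^{n-i}\neq1$ when $n=l(\la)$. Every other term vanishes or
involves a $B_\mu$ with $\abs\mu<\abs\la$. By induction on $\abs\la$, the
rational functions $B_\la$ and $B^\circ_\la$ agree at infinitely many points.
\end{proof}

\section{Proof of Theorem~\ref{Thm_main}}\label{Sec_proof}

By \eqref{Eq_B} and Corollary~\ref{Cor_unique}, to prove \eqref{Eq_d} and
\eqref{Eq_e} it is enough to check that the claimed coefficients satisfy
\eqref{Eq_rec} when $\kappa_n>N$.

\subsection{Proof of \eqref{Eq_d}}

Take $\bart=(q^{1/2},-q^{1/2},(qt)^{1/2},-(qt)^{1/2})$. Then $s^2=qt$, $S=t$,
and $\bart^\vee$ has entries $\pm1,\pm t^{1/2}$. The claim is that $B_\la$
equals
\begin{equation}\label{Eq_Bd}
B^\circ_{2\nu}(Z)=\frac{C^-_\nu(qt;q^2,t)}{C^-_\nu(q^2;q^2,t)}\,
\frac{C^+_\nu(q^2Z^2/t^2;q^2,t)}{C^+_\nu(qZ^2/t;q^2,t)}
\end{equation}
for $\la=2\nu$, and $B^\circ_\la=0$ otherwise. If $\kappa=2\nu+(N^n)$, the
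spectral vector of $\nu$ in the bases $(q^2,t)$ is $q^{-N}\xi$, so
\eqref{Eq_prod} gives
\[
B^\circ_{2\nu}(q^Nt^n)\doteq
\prod_i\frac{(q^{2-N}\xi_i,q^{2+N}\xi_i,qt\xi_i^2;q^2)}
{(q^{1-N}t\xi_i,q^{1+N}t\xi_i,q^2\xi_i^2;q^2)}
\prod_{i<j}\frac{(qt\xi_i/\xi_j,q^2\xi_i/t\xi_j;q^2)\,(qt\xi_i\xi_j;q)}
{(q\xi_i/\xi_j;q)\,(q^2\xi_i\xi_j,qt^2\xi_i\xi_j;q^2)}.
\]
Substituting in \eqref{Eq_Psi}, we see that $\Psi^\circ_N(\kappa)$ vanishes
unless all $\kappa_i\equiv N\pmod2$, in which case
\[
\Psi^\circ_N(\kappa)\doteq\prod_i(q^{1/2}t^{n-i})^{\kappa_i}f_N(\xi_i)
\prod_{i<j}F(qv_iv_j)F(v_i/v_j),
\]
where
\[
f_N(\xi):=\frac{(q^{2-N}\xi,q^{2+N}\xi;q^2)\,(qt\xi;q)}
{(q^{1-N}t\xi,q^{1+N}t\xi;q^2)\,(q\xi;q)}=f_{-N}(\xi),\qquad
F(w):=\frac{(qtw;q^2)}{(qw/t;q^2)}.
\]
By parity, only one term $\sigma$ survives on the left of \eqref{Eq_rec}, and
only the term $-\sigma$ on the right. We cancel
$\prod_i(q^{1/2}t^{n-i})^{\kappa_i}$ and compare these two terms factor by factor.

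For $i<j$ let $w=v_iv_j^{\sigma_i\sigma_j}$ and
$\bar w=v_iv_j^{-\sigma_i\sigma_j}$; these are the same for $\sigma$ and
$-\sigma$. Distributing $t^{-(n-i)\ep_i}$ over the indices $j>i$, the pair
$(i,j)$ contributes
\begin{equation}\label{Eq_pair}
t^{-\ep_i}\psi(w^{\sigma_i})F(q^{\sigma_i}w)F(\bar w).
\end{equation}
This is the same on both sides, since
\[
\psi(w)F(qw)=\frac{(tw;q^2)}{(1-w)(q^2w/t;q^2)}=t^{-1}\psi(1/w)F(w/q).
\]
The index $i$ contributes $A_{\sigma_i}(N)$ on the left and
$A_{-\sigma_i}(-N-1)$ on the right, where, writing $\xi$ for $\xi_i$,
\begin{align*}
A_+(N)&:=a_+(\xi;q^{-N})f_N(\xi)
=\frac{(t\xi;q)}{(1-t\xi^2)(q\xi;q)}\,
\frac{(q^{-N}\xi,q^{N+2}\xi;q^2)}{(q^{1-N}t\xi,q^{1+N}t\xi;q^2)},\\
A_-(N)&:=q^{-1/2}a_-(\xi;q^{-N})f_N(\xi/q)
=-\frac{q^{-N-1/2}(t\xi;q)}{(1-t\xi^2)(q\xi;q)}\,
\frac{(q^{1-N}\xi,q^{1+N}\xi;q^2)}{(q^{-N}t\xi,q^{N+2}t\xi;q^2)}.
\end{align*}
Evidently $A_\pm(N)=-q^{-N-1/2}A_\mp(-N-1)$, and \eqref{Eq_rec} follows.\qed

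\subsection{Proof of \eqref{Eq_c}}

If $\bart$ has entries $\pm t^{1/2},\pm(qt)^{1/2}$, then $\bart^\vee$ has entries
$\pm1,\pm q^{1/2}$. The right side of \eqref{Eq_Bdual} is thus given by
\eqref{Eq_Bd} with $q$ and $t$ interchanged, and it vanishes unless $\la=\nu^2$.
Using $C^-_{\nu^2}(a)=C^-_\nu(a,at;q,t^2)$, and \eqref{Eq_conj} in the bases
$(q,t^2)$, we obtain
\begin{align*}
B_{\nu^2}(Z;q,t;\bart)
&=\Big(\frac qt\Big)^{\abs\nu}
\frac{C^-_\nu(t,t^2;q,t^2)}{C^-_\nu(q,qt;q,t^2)}\,
\frac{C^-_{\nu'}(qt;t^2,q)}{C^-_{\nu'}(t^2;t^2,q)}\,
\frac{C^+_{\nu'}(t^2/q^2Z^2;t^2,q)}{C^+_{\nu'}(t/qZ^2;t^2,q)}\\
&=\frac{C^-_\nu(t;q,t^2)}{C^-_\nu(q;q,t^2)}\,
\frac{C^+_\nu(qZ^2/t^4;q,t^2)}{C^+_\nu(Z^2/t^3;q,t^2)}.
\end{align*}
By \eqref{Eq_B} this is \eqref{Eq_c}.\qed

\subsection{Proof of \eqref{Eq_e}}

We apply Corollary~\ref{Cor_unique} in the bases $(q^2,t^2)$, with
$\bart=(q,1,t,qt)$. Then $s^2=t^2$, $S=t^2/q^2$ and
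$\bart^\vee=(-t,-qt,-q,-1)$. We keep the notation $\xi_i=q^{\kappa_i}t^{n-i}$, so
that the spectral vector now has entries $\xi_i^2$. Fix $\gamma$ with
$\gamma^2=-t/q$ and put $z_i:=\gamma\xi_i$, so that $v_i=-z_i^2$. The claimed
coefficients are
\[
B^\circ_\la(Z)=\frac{C^-_\la(-t;q,t)}{C^-_\la(q;q,t)}\,
\frac{C^+_\la(qZ/t^2;q,t)}{C^+_\la(-Z/t;q,t)},
\]
and for $\kappa=\la+(N^n)$, \eqref{Eq_prod} gives
\[
B^\circ_\la(q^{2N}t^{2n})\doteq
\prod_i\frac{(q^{1-N}\xi_i,q^{1+N}\xi_i,-t\xi_i^2;q)}
{(-q^{-N}t\xi_i,-q^Nt\xi_i,q\xi_i^2;q)}
\prod_{i<j}\frac{(-t\xi_i/\xi_j,q\xi_i/t\xi_j,qt\xi_i\xi_j,-t\xi_i\xi_j;q)}
{(-\xi_i/\xi_j,q\xi_i/\xi_j,q\xi_i\xi_j,-t^2\xi_i\xi_j;q)}.
\]
Substituting in \eqref{Eq_Psi} and using $(a^2;q^2)=(a,-a;q)$, we find
\begin{equation}\label{Eq_Psie}
\Psi^\circ_N(\kappa)\doteq(-1)^{nN}\prod_i(-qt^{2n-2i})^{\kappa_i}f_N(\xi_i)
\prod_{i<j}F(qz_iz_j)F(z_i/z_j),
\end{equation}
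where now
\[
f_N(\xi):=\frac{(q^{1-N}\xi,q^{1+N}\xi;q)\,(t^2\xi^2;q^2)}
{(1-t\xi^2)(-q^{-N}t\xi,-q^Nt\xi;q)\,(q^2\xi^2;q^2)}=f_{-N}(\xi),\qquad
F(w):=\frac{(-qw,-tw;q)}{(-w,-qw/t;q)}.
\]
We may use \eqref{Eq_Psie} in all $2^n$ terms on each side of \eqref{Eq_rec}.
Indeed, if $\kappa-\ep$ is not a partition then the product is finite and
$W_\sigma=0$. If $\kappa-\ep$ has last part $N$, then the product for
$\Psi^\circ_{N+1}$ vanishes, as it should, because $f_{N+1}(q^N)=0$.

Let $w=z_iz_j^{\sigma_i\sigma_j}$ and $\bar w=z_iz_j^{-\sigma_i\sigma_j}$. As in
\eqref{Eq_pair}, the pair $i<j$ contributes to the term $\sigma$ on either side
the factor
\[
t^{-2\ep_i}\,\frac{1-t^2w^{2\sigma_i}}{1-w^{2\sigma_i}}\,
F(q^{\sigma_i}w)F(\bar w)
=\phi(z_i^{\sigma_i}z_j^{\sigma_j})\,F(z_iz_j)F(z_i/z_j).
\]
Here $\phi$ is as in Lemma~\ref{Lem_rat}(ii), and we have used
\[
\frac{F(qw)}{F(w)}=\frac{(1+w)(1+qw/t)}{(1+qw)(1+tw)}.
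\]
For the remaining factors, take $a=-q^{-N}$, $b=1/\gamma-\gamma$ and $c=q^N$ in
Lemma~\ref{Lem_rat}(ii), and put
\[
G(\xi):=\frac{(q^{-N}\xi,q^{N+1}\xi;q)\,(t^2\xi^2/q^2;q^2)}
{(-q^{-N-1}t\xi,-q^Nt\xi;q)\,(q^2\xi^2;q^2)}.
\]
With $z=\gamma\xi$ we have
\begin{align*}
q^Na_+(\xi^2;q^{-2N})f_N(\xi)
&=G(\xi)\frac{q^N(1+q^{-N}\xi)(1+q^{-N-1}t\xi)}{(1-z^4)(1+qz^2)}
=\frac{G(\xi)}{z+z^3}\,\frac{\pi_+(z)}{g_+(z)},\\
-q^{N-1}a_-(\xi^2;q^{-2N})f_N(\xi/q)
&=G(\xi)\frac{q^{-N}(1-q^N\xi)(1-q^{N-1}t\xi)}{(1-z^4)(q+z^2)}
=\frac{G(\xi)}{z+z^3}\,\frac{\pi_-(z)}{g_-(z)}.
\end{align*}
Hence, up to the constant implicit in \eqref{Eq_Psie}, the left side of
\eqref{Eq_rec} multiplied by $(-q)^{nN}$ is
\[
R_n(\pi)\big|_{x=z}\;
\prod_i(-qt^{2n-2i})^{\kappa_i}\frac{G(\xi_i)}{z_i+z_i^3}
\prod_{i<j}F(z_iz_j)F(z_i/z_j).
\]
The prefactor on the right of \eqref{Eq_rec} is now $(-q^{-2N-1})^n$. So the
right side multiplied by $(-q)^{nN}$ is the same expression with $N$ replaced by
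$-N-1$. This replacement fixes $G$ and turns $\pi$ into $\pi^*$, and
Lemma~\ref{Lem_rat}(ii) completes the proof.\qed

\section{An open problem}

Lee, Rains and Warnaar \cite[Conjecture~1.4]{LRW20} propose a fourth rule, with
Koornwinder parameters $\pm q^{1/2},\pm t^{1/2}$ and coefficients supported on
partitions with empty $2$-core. These parameters satisfy \eqref{Eq_assume} and
are permuted by $\bart\mapsto\bart^\vee$, so the recursion \eqref{Eq_rec}
determines the coefficients in this case too. We have not verified that the
conjectured products satisfy it.

\end{document}
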